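# Information embedding on actions: a short proof by a random table

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmadi, Asnani, Simeone and Permuter determined the rate–distortion–cost function for source coding when one decoder's actions control its side information and are observed by a second decoder. The observation may be non-causal, causal or strictly causal. We prove all three cases with one code: the second decoder is a random lookup table, and each action codeword is generated by playing against that table. No block-Markov coding is needed, and the second decoder decodes nothing. The proof also shows that causal observation is exactly as good as non-causal observation. Finally, we correct one cardinality bound in the original statement.

## 1. The theorem

Alphabets are finite and logarithms are binary. The source $X^n$ is i.i.d. with law $p(x)$, and we delete letters of probability zero.

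An encoder maps $X^n$ to a message $M$ with at most $2^{nR}$ values. Decoder 1 chooses actions $A^n$ as a function of $M$. It then observes $Y^n$ through the memoryless channel $p(y|x,a)$ and outputs $\hat X_1^n(M,Y^n)$. Decoder 2 observes only $B_i=f(A_i)$, for a given map $f:\mathcal A\to\mathcal B$. Its output $\hat X_{2i}$ is a function of

- $B^n$ in the *non-causal* model (nc),
- $B^i$ in the *causal* model (c),
- $B^{i-1}$ in the *strictly causal* model (sc).

Fix finite nonnegative distortion functions $d_1,d_2$ and a cost function $\Lambda$. A rate $R$ is *achievable* for $(D_1,D_2,\Gamma)$ if, for every $\epsilon>0$ and all large $n$, some code has expected average distortions at most $D_1+\epsilon$ and $D_2+\epsilon$, and expected average cost at most $\Gamma+\epsilon$. Let $R_{\rm nc},R_{\rm c},R_{\rm sc}$ be the infima of the achievable rates.

A *tuple* consists of random variables with law $p(x)\,p(v,a,u|x)\,p(y|x,a)$, together with reconstructions $\hat X_1=g_1(U,Y)$ and $\hat X_2=g_2(V,B)$, where $B=f(A)$. It is *admissible* if $\mathbb E\,d_j(X,\hat X_j)\le D_j$ for $j=1,2$ and $\mathbb E\,\Lambda(A)\le\Gamma$. Its *rate* is

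$$
\begin{aligned}
\rho&=I(X;V,A)+I(X;U|V,A,Y)\\
&=H(X)+H(Y|X,A)-H(Y|V,A)-H(X|U,V,A,Y).
\end{aligned}\tag{1}
$$

Both lines equal $I(X;U,V,A,Y)-I(X;Y|V,A)$. There are two information constraints, each written here in two equivalent forms:

$$
I(X;V,B)\le H(B)\iff H(X)\le H(B)+H(X|V,B),\tag{N}
$$

$$
I(X;V,B)\le H(B|V)\iff H(X)\le H(X,B|V).\tag{C}
$$

**Theorem.** *In each model the optimal rate is the minimum of $\rho$ over admissible tuples satisfying the following conditions, with $\min\emptyset=\infty$.*

| Model | Reconstruction | Constraint |
|---|---|---|
| non-causal | $\hat X_2=V$ | (N) |
| strictly causal | $\hat X_2=V$ | (C) |
| causal | $\hat X_2=g_2(V,B)$ | (C) |

*One may take $|\mathcal U|\le|\mathcal X||\mathcal V||\mathcal A|+1$, and in the causal model $|\mathcal V|\le|\mathcal X|+4$. Moreover, $R_{\rm c}=R_{\rm nc}$.*

This is the main result of [1] (Propositions 1–3 of the arXiv version), with two differences. The equality $R_{\rm c}=R_{\rm nc}$ is an addition. Also, [1] states $|\mathcal V|\le|\mathcal X|+3$, but its count omits the cost constraint. The appendix shows that this bound is false, so the constant 4 is best possible. Propositions 4–6 of [1] concern other models and are not treated here.

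## 2. Previous proofs and what is new

The problem without Decoder 2 was solved by Permuter and Weissman [2]. Constraint (C) originates with Gossner, Hernández and Neyman [3]. Cuff and Zhao [4] established (N) and (C) for coordination without a rate-limited link. Asnani, Permuter and Weissman [5] added such links, using double binning and "forward encoding with block-Markov decoding".

The achievability sketches in [1] combine these methods. The non-causal scheme nests four codebooks, for $\hat X_2$, $B$, $A$ and $U$, and Decoder 2 must identify a bin. The strictly causal scheme adds further bins and a chain of blocks, each describing the next. The causal case is an adaptation of the latter.

I know of no simpler later proof. Kopetz, Permuter and Shamai [6] reuse the scheme of [5]. Le Treust [7] gives full proofs for a related coordination problem, again by block-Markov coding, with separate arguments for the first block and for equality in the information constraint.

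The present proof makes two changes.

1. **One table and one unlayered codebook** replace the codebooks for $\hat X_2$, $B$ and $A$, their bins, and the chain of blocks. They are analysed by a single expectation. Equality in (C) needs no special treatment, even when $f$ is constant.
2. **The non-causal formula reduces to the causal one.** This removes the non-causal scheme and the causal converse. The two cases have separate formulas in [1], [4] and [5], and [1] describes causal performance as intermediate between the other two.

Several ideas are borrowed. Random tree codes for sources go back to Jelinek [8]. Generating a synthetic source from a codebook and then reversing the channel is the soft-covering method [9, 10]. The Jensen step is as in Hou and Kramer [11]. Splitting a sum according to where a path leaves a distinguished path is familiar from branching processes [12]. Section 4 uses Shannon strategies [13]. The converse is the standard argument of [1, 2, 4], condensed.

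Beyond basic entropy inequalities, the law of large numbers and elementary linear programming, we use two textbook results. The second is also used in [1].

**Marton's coupling [14].** *Any law $\mu$ on $\mathcal X^n$ can be coupled with the product law $p^n$ so that the expected number of differing coordinates is at most $\sqrt{nD(\mu\|p^n)}$.*

To obtain it, couple successive symbols maximally, then apply Pinsker's inequality, concavity of the square root and the chain rule.

**Wyner–Ziv theorem, direct part [15].** *Let $U-Z-W$ be a Markov chain of finite-valued variables. Let $g(U,W)$ be a reconstruction of $Z$, and $d$ a bounded distortion function. Suppose an encoder sees $Z^N$ and a decoder sees $W^N$, where the pairs are i.i.d. copies of $(Z,W)$. For every $\epsilon>0$ and all large $N$, a message of $N(I(Z;U|W)+\epsilon)$ bits suffices for expected average distortion at most $\mathbb E\,d(Z,g(U,W))+\epsilon$.*

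Throughout, $Q$ is uniform on $\{1,\dots,n\}$ and independent of everything else.

## 3. The code

A *table* is a map $\phi$ from strings over $\mathcal B$ of length less than $n$, including the empty string, to $\mathcal V$.

**Lemma.** *Suppose $p(x,v,a)$ satisfies (C). For each $n$ there are a table $\phi$, a list of $K=\lceil2^{nI(X;V,A)}\rceil$ action sequences, and an encoder $M=M(X^n)\in\{1,\dots,K\}$ with the following property. If $A^n$ is the $M$-th sequence and $V_i=\phi(B^{i-1})$, then the law of $(X_Q,V_Q,A_Q)$ tends to $p$ as $n\to\infty$.*

**Proof.** *Construction.* Draw the entries of $\phi$ independently from $p(v)$. Given $\phi$, generate $K$ codewords independently, each by the rule

$$
V_i(m)=\phi\big(B^{i-1}(m)\big),\qquad A_i(m)\sim p\big(a\,|\,V_i(m)\big),\qquad B_i(m)=f(A_i(m)).
$$

Let $\mathcal C$ denote the table together with the codewords.

Choose $M$ uniformly and independently of $\mathcal C$, and write $(V^n,A^n,B^n)$ for codeword $M$. Generate a synthetic source by drawing $\tilde X_i\sim p(x|V_i,A_i)$ independently. A codeword reads a new table entry at every step, so the triples $(\tilde X_i,V_i,A_i)$ are i.i.d. with law $p$.

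*The synthetic source is almost independent of the code.* We show that

$$
I(\tilde X^n;\mathcal C)=o(n).\tag{2}
$$

Put $w(x,v,a)=p(x|v,a)/p(x)$, which is at most $c=1/\min_xp(x)$. Then

$$
\sum_{a:f(a)=b}p(a|v)\,w(x,v,a)=\frac{p(x,b|v)}{p(x)},
\qquad
\sum_{v,a}p(v,a)\,w(x,v,a)=1.\tag{3}
$$

Define

$$
L_m=\prod_{i=1}^n w\big(\tilde X_i,V_i(m),A_i(m)\big),
\qquad
S_k=\sum_{i=1}^k\log\frac{p(\tilde X_i,B_i|V_i)}{p(\tilde X_i)},\quad S_0=0.
$$

By the definition of mutual information, $I(\tilde X^n;\mathcal C)=\mathbb E\log\big(\frac1K\sum_mL_m\big)$.

Condition on $T=(M,\tilde X^n,V^n,A^n)$. This reveals the table entries at the proper prefixes of $B^n$. All other entries remain independent with law $p(v)$.

Take $m\ne M$, and split the conditional expectation of $L_m$ according to the length $k\in\{0,\dots,n-1\}$ of the longest common prefix of $B^{n-1}(m)$ and $B^{n-1}$.

- At each step $i\le k$, codeword $m$ reads $V_i$ and must choose an action with $f(a)=B_i$. By the first identity in (3), these steps together contribute the factor $2^{S_k}$.
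- Step $k+1$ contributes a factor at most $c$.
- Each later step reads a new, unrevealed entry. By the second identity in (3), it contributes the factor 1.

Hence $\mathbb E[L_m|T]\le c\sum_{k<n}2^{S_k}$. Jensen's inequality, applied conditionally on $T$, gives

$$
\begin{aligned}
I(\tilde X^n;\mathcal C)
&\le\mathbb E\log\Big(\frac{L_M}K+c\sum_{k<n}2^{S_k}\Big)\\
&\le\log(1+cn)+\mathbb E\Big(\log\frac{L_M}K\Big)^{+}+\mathbb E\max_{0\le k<n}S_k .
\end{aligned}
$$

Now $\log L_M$ is a sum of $n$ bounded i.i.d. terms with mean $I(X;V,A)\le\frac1n\log K$. The walk $S_k$ has bounded i.i.d. steps with mean $H(X)-H(X,B|V)$, which is at most zero by (C). By the strong law of large numbers and bounded convergence, both expectations are $o(n)$. This proves (2).

*Replacing the synthetic source by the real one.* For each value of $\mathcal C$, take Marton's coupling of the conditional law of $\tilde X^n$ with $p^n$. Use it to draw $X^n$ given $(\mathcal C,\tilde X^n)$. Then $X^n\sim p^n$ is independent of $\mathcal C$. The divergences average to $I(\tilde X^n;\mathcal C)$, so

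$$
\mathbb E\,\#\{i:X_i\ne\tilde X_i\}\le\sqrt{n\,I(\tilde X^n;\mathcal C)}=o(n).
$$

Since the triples $(\tilde X_i,V_i,A_i)$ are i.i.d. with law $p$, the empirical distribution $\hat p$ of $(X^n,V^n,A^n)$ satisfies $\mathbb E\|\hat p-p\|_1\to0$.

The conditional law of $M$ given $(X^n,\mathcal C)$ is a randomized encoder that produces this joint distribution. Both $\mathcal C$ and the encoder's coins are independent of $X^n$, so we can fix them without increasing $\mathbb E\|\hat p-p\|_1$. The law of $(X_Q,V_Q,A_Q)$ is $\mathbb E\hat p$, which therefore tends to $p$. ∎

**Achievability.** Take an admissible tuple satisfying (C), and apply the lemma. Decoder 2 outputs

$$
\hat X_{2i}=g_2\big(\phi(B^{i-1}),B_i\big).
$$

This rule is causal, and it is strictly causal when $\hat X_2=V$.

For Decoder 1, define a test channel by drawing $U_i\sim p(u|X_i,V_i,A_i)$, independently of each other and of $Y^n$ given $X^n$. Off the support of $p$, define this kernel arbitrarily. The law of $(X_Q,V_Q,A_Q,U_Q,Y_Q)$ tends to that of the tuple. So the cost and both distortions converge to those of the tuple, if we use $g_1(U_i,Y_i)$ as the first reconstruction. Since $V^n$ and $A^n$ are functions of $M$,

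$$
\begin{aligned}
\tfrac1nI(X^n;U^n|M,Y^n)
&=\tfrac1nH(U^n|M,Y^n)-\tfrac1nH(U^n|X^n)\\
&\le H(U_Q|V_Q,A_Q,Y_Q)-H(U_Q|X_Q,V_Q,A_Q)\\
&=I(X;U|V,A,Y)+o(1).
\end{aligned}
$$

Fix a large $n$ and use the code independently $N$ times. Send the $N$ messages, which determine the actions. Also send the Wyner–Ziv message for source letter $Z=X^n$, side information $W=(M,Y^n)$ and auxiliary variable $U^n$. The total rate is at most

$$
\tfrac1n\log K+I(X;U|V,A,Y)+o(1)+\epsilon=\rho+o(1)+\epsilon.
$$

Lengths not divisible by $n$ are handled by arbitrary actions and outputs on fewer than $n$ final symbols. Thus every rate above $\rho$ is achievable.

Write $F_{\rm nc},F_{\rm c},F_{\rm sc}$ for the infima of $\rho$ in the theorem, over all finite auxiliary alphabets. We have shown

$$
R_{\rm c}\le F_{\rm c},\qquad R_{\rm sc}\le F_{\rm sc}.\tag{4}
$$

## 4. Non-causal reduces to causal

Take an admissible tuple with $\hat X_2=V$ that satisfies (N). Define a random function $V':\mathcal B\to\mathcal V$ as follows. Set $V'(B)=V$. For each $b\ne B$, draw $V'(b)$ from $p(v|b)$ using fresh randomness. If $p(b)=0$, use any fixed law.

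Whatever the value of $B$, the function $V'$ has law $\prod_bp(v'(b)|b)$. So $V'$ is independent of $B$, and $H(B|V')=H(B)$.

The pair $(V',B)$ determines $V$. Given $(V,B)$, the function $V'$ is independent of $(X,A,U,Y)$. Hence replacing $V$ by $V'$ changes neither $\rho$ nor $H(X|V,B)$, and (N) for $V$ becomes (C) for $V'$. The choice $g_2(v',b)=v'(b)$ gives the same reconstruction as before. Therefore

$$
F_{\rm c}\le F_{\rm nc}.\tag{5}
$$

## 5. Alphabet sizes and converse

**Alphabet sizes.** On a polytope of nonnegative vectors cut out by $t$ linear equations, an affine function has a minimizer with at most $t$ nonzero coordinates, namely a vertex.

In the causal model, first vary the weights $p(v)$, keeping $p(x,a,u|v)$, $g_1$ and $g_2$ fixed. Preserve $p(x)$, both distortions, the cost, and $H(X,B|V)$. These are $|\mathcal X|+4$ linear equations, and they include normalization. By (1), $\rho$ is affine on the resulting polytope. So $|\mathcal V|\le|\mathcal X|+4$ suffices.

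Then, in any of the models, vary the weights $p(u)$, keeping $p(x,v,a|u)$ and the reconstruction maps fixed. Preserve $p(x,v,a)$ and the first distortion. These are $|\mathcal X||\mathcal V||\mathcal A|+1$ equations. They preserve every constraint, and $\rho$ is again affine. This gives the bound on $|\mathcal U|$.

By compactness, each infimum over a nonempty set is now a minimum.

**Converse.** Take any non-causal or strictly causal code of rate $R$. Put

$$
V_i=\hat X_{2i},\qquad U=\big(Q,M,X^{Q-1},(Y_j)_{j\ne Q}\big),\qquad (X,V,A,Y)=(X_Q,V_Q,A_Q,Y_Q).
$$

Given $X^n$, the variables $Y_i$ are independent with laws $p(y|X_i,A_i)$. Also, $\hat X_{1Q}$ is a function of $(U,Y)$. So this is a tuple, and it has the code's distortions and cost. Since $M$ determines $(V^n,A^n)$,

$$
\begin{aligned}
nR&\ge I(M;X^n,Y^n)\\
&=H(X^n)+H(Y^n|X^n)-H(Y^n|M)-H(X^n|M,Y^n)\\
&\ge n\big[H(X)+H(Y|X,A)-H(Y|V,A)-H(X|U,V,A,Y)\big]=n\rho.
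\end{aligned}
$$

In the non-causal model $V_i$ is a function of $B^n$. This gives (N):

$$
nH(X)=H(B^n)+H(X^n|B^n)\le nH(B)+nH(X|V,B).
$$

In the strictly causal model $V_i$ is a function of $B^{i-1}$. This gives (C):

$$
nH(X)=H(X^n,B^n)=\sum_iH(X_i,B_i|X^{i-1},B^{i-1})\le nH(X,B|V).
$$

If $R$ is achievable, we obtain such a tuple for $(D_1+\epsilon,D_2+\epsilon,\Gamma+\epsilon)$, for every $\epsilon>0$. Bound $|\mathcal U|$ as above and let $\epsilon\to0$ along a convergent subsequence. This gives $F_{\rm nc}\le R_{\rm nc}$ and $F_{\rm sc}\le R_{\rm sc}$. Together with (4) and (5), and since a causal code is also a non-causal code,

$$
R_{\rm sc}=F_{\rm sc},\qquad F_{\rm nc}\le R_{\rm nc}\le R_{\rm c}\le F_{\rm c}\le F_{\rm nc}.
$$

The theorem is proved. ∎

## Appendix. The bound $|\mathcal V|\le|\mathcal X|+3$ fails

This appendix is not used in the proof. We construct a causal problem with a binary source in which every optimal tuple has $|\mathcal V|\ge6$.

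**An envelope.** Let $h$ be binary entropy, $e(t)=\min(t,1-t)$ and $\gamma=\log\frac65$. Define $G$ on $[0,1]$ by $G(1-t)=G(t)$ and

$$
G(t)=\begin{cases}h(t)-t,&0\le t\le\frac15,\\ t+\log\frac54,&\frac15\le t\le\frac13,\\ h(t)-\gamma,&\frac13\le t\le\frac12.\end{cases}
$$

The middle piece is the common tangent of the other two, so $G$ is concave. Moreover:

- $G(t)\ge h(t)-e(t)$, with equality exactly when $e(t)\le\frac15$;
- $G(t)\ge h(t)-\gamma$, with equality exactly when $e(t)\ge\frac13$.

**The problem.** Let $J$ be uniform on $\Sigma=\{\frac1{10},\frac15,\frac14,\frac13,\frac25,\frac12\}$, and define the source law by $P(X=1|J)=J$. Since $0<I(X;J)\le1-h(\frac1{10})<h(\frac16)$, there is $\theta\in(0,\frac16)$ with $h(\theta)=I(X;J)$. Put $\beta=h'(\theta)>0$.

Take $\mathcal A=\{0,1,2\}$, $f(a)=\mathbf 1\{a=2\}$ and $\Lambda(a)=\gamma\mathbf 1\{a\ne0\}+\beta\mathbf 1\{a=2\}$. Let $Y=X$ when $A\ne0$, and let $Y$ be an erasure otherwise. Let $d_1$ be Hamming distortion. Decoder 2 has alphabet $\Sigma$ and distortion $d_2(x,s)=\ell_s(x)\ge0$, where $\ell_s$ is the tangent at $s$ to the strictly concave function $G+h$.

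**A lower bound.** Consider any tuple satisfying (C). Let $U'=U$ when $A=0$, and let $U'$ be constant otherwise. Put

$$
q=P(X=1|V,B),\qquad r=P(X=1|V,A,U').
$$

Then $\rho=H(X)-\mathbb Eh(r)$, $\ \mathbb E[r|V,B]=q$, and $\mathbb Ed_1\ge\mathbb E[e(r)\mathbf 1\{A=0\}]$. Therefore

$$
H(X)-\rho-\mathbb Ed_1-\gamma P(A\ne0)\le\mathbb EG(r)\le\mathbb EG(q)\le\mathbb Ed_2-\mathbb Eh(q).\tag{6}
$$

Constraint (C) gives

$$
H(X)-\mathbb Eh(q)\le H(B|V)\le H(B)\le h(\theta)+\beta\big(P(B=1)-\theta\big).\tag{7}
$$

Adding (6) and (7),

$$
\rho+\mathbb Ed_1+\mathbb Ed_2+\mathbb E\Lambda\ge2H(X)-h(\theta)+\beta\theta.\tag{8}
$$

**A tuple attaining it.** Let $\{B=1\}$ be an event of probability $\theta$ inside $\{J=\frac12\}$, independent of $X$ given $J$. When $B=0$, set $V=J$. When $B=1$, draw $V$ afresh from the law of $J$ given $B=0$. Then $V$ is independent of $B$ and $q=J$, so (C) holds with equality.

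Set $A=2$ when $B=1$. When $B=0$, set $A=0$ if $J\le\frac15$ and $A=1$ if $J\ge\frac13$. If $J=\frac14$, split the posterior into $r=\frac15$ with $A=0$ and $r=\frac13$ with $A=1$, with probabilities $\frac58$ and $\frac38$.

Take $U$ constant and $\hat X_2=q$. Let $\hat X_1=Y$, reading an erasure as 0. Every inequality in (6) and (7) is then an equality. Define $(D_1,D_2,\Gamma)$ to be this tuple's distortions and cost.

**Every optimal tuple needs six values.** By (8), every optimal tuple has the same $\rho$, $\mathbb Ed_1$, $\mathbb Ed_2$ and $\mathbb E\Lambda$ as the one just constructed. It also has equality throughout (6) and (7).

Equality in (7) forces $P(B=1)=\theta$ and $\mathbb Eh(q)=H(X)-h(\theta)$. Equality in (6) forces $q\in\Sigma$. It also forces $r=q$, except that $q=\frac14$ splits into $\frac15$ and $\frac13$ as above, and it forces $A=0$ exactly when $r\le\frac15$.

These facts determine the law $\pi$ of $q$ in three steps.

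1. The quantity $\mathbb Eh(q)-\mathbb Eh(r)=\rho-h(\theta)$ equals $\pi(\frac14)\big[h(\frac14)-\frac58h(\frac15)-\frac38h(\frac13)\big]$. The bracket is positive, so $\pi(\frac14)$ is determined.
2. The cost determines $P(A=0)=\pi(\frac1{10})+\pi(\frac15)+\frac58\pi(\frac14)$. Also, $D_1=\frac1{10}\pi(\frac1{10})+\frac15\pi(\frac15)+\frac18\pi(\frac14)$. These two equations determine $\pi(\frac1{10})$ and $\pi(\frac15)$.
3. The total mass, the mean $\mathbb Eq=P(X=1)$, and $\mathbb Eh(q)$ determine the last three weights, because $h$ is strictly concave.

Hence $\pi$ is uniform on $\Sigma$, as it is for the constructed tuple. Since $P(B=1)<\frac16$, all six values of $q$ occur on $\{B=0\}$. On that event $q$ is a function of $V$. Thus $|\mathcal V|\ge6=|\mathcal X|+4$. ∎
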